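\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theta}{\vartheta}

\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the deflation rule]{A short proof of the
Murnaghan--Nakayama rule for character deflations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ and $n$ be natural numbers. A character of $S_{mn}$ is deflated to a
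character of $S_n$ by taking fixed points of the base group of $S_m \wr S_n$.
Evseev, Paget and Wildon proved that the values of a deflated skew character
are signed counts of border-strip tableaux. We give a short proof whose only
prerequisite is the determinantal formula for skew characters. Grouping the
monomials of a complete symmetric polynomial by their first variable produces
the required tableaux one strip at a time, and leaves no unwanted terms to be
cancelled. The classical Murnaghan--Nakayama rule is not assumed. We also
deduce the rule of the same authors for deflation with respect to a hook
character.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

The Murnaghan--Nakayama rule and Young's rule both describe characters of
symmetric groups by counting tableaux. In \cite[Theorem 1.5]{EPW}, Evseev,
Paget and Wildon gave a common generalization, which concerns restriction to
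the wreath product $S_m \wr S_n$. It is stated as Theorem~\ref{thm:main} below.

The purpose of this paper is to show that the textbook proof of the
Murnaghan--Nakayama rule by antisymmetric polynomials proves this theorem as
well, at the cost of one short induction. As a corollary of the method we
recover the second main result of \cite{EPW}, on hook characters.

\subsection{Deflations and border-strip tableaux}
We begin with the definitions in the statement of the theorem. Let $m$,
$n \in \N$, and let $B = S_m \times \cdots \times S_m$ be the base group of
$S_m \wr S_n \le S_{mn}$. The skew character labelled by $\lambda/\mu$ is
denoted by $\chi^{\lambda/\mu}$.

\begin{definition}\label{def:defres}
Let $M$ be a complex representation of $S_{mn}$ with character~$\chi$. The
\emph{deflation} $\Defres_{S_n}\chi$ is the character of
$S_n \cong (S_m \wr S_n)/B$ on the space of $B$-fixed vectors in $M$. We extend
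$\Defres_{S_n}$ linearly to virtual characters.
\end{definition}

A \emph{border strip} is a non-empty skew-partition whose diagram is connected
and has no $2 \times 2$ square. Its \emph{length} is its number of boxes. If it
occupies rows $i, \ldots, j$, then its \emph{row number} is $i$ and its
\emph{sign} is $(-1)^{j-i}$. A \emph{border-strip tableau} $T$ of shape
$\lambda/\mu$ and type $(\alpha_1,\ldots,\alpha_k)$ is a chain of partitions
\[ \mu = \lambda^0 \subset \lambda^1 \subset \cdots \subset \lambda^k = \lambda \]
in which each $\lambda^t/\lambda^{t-1}$ is a border strip of length $\alpha_t$.
We label the boxes of this strip by $t$, and write $N_t$ for its row number.
The product of the signs of the strips is denoted by $\sgn(T)$.

\begin{definition}\label{def:a}
Let $\gamma = (\gamma_1,\ldots,\gamma_d)$ be a composition of $n$, and let
$\gamma^{\star m}$ consist of $m$ copies of $\gamma_1$, then $m$ copies of
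$\gamma_2$, and so on. The strips in a border-strip tableau of type
$\gamma^{\star m}$ fall into $d$ \emph{runs} of $m$ consecutive strips. The
tableau is an \emph{$m$-border-strip tableau of type $\gamma$} if the row
numbers weakly decrease in each run, that is, if
\[ N_{(j-1)m+1} \ge \cdots \ge N_{jm} \quad \text{for $1 \le j \le d$.} \]
Let $a_{\lambda/\mu,\gamma}$ be the sum of the signs of all such tableaux of
shape $\lambda/\mu$.
\end{definition}

\begin{theorem}[Evseev, Paget and Wildon]\label{thm:main}
Suppose that $\lambda/\mu$ is a skew-partition of $mn$, and that the cycle
lengths of $g \in S_n$, taken in any order, form the composition $\gamma$. Then
\[ (\Defres_{S_n}\chi^{\lambda/\mu})(g) = a_{\lambda/\mu,\gamma}. \]
\end{theorem}

\begin{example}
The $2$-border-strip tableaux of shape $(4,2)$ and type $(2,1)$ are
\[
\begin{matrix} 1&1&2&2 \\ 3&4 \end{matrix} \qquad\qquad
\begin{matrix} 1&2&2&4 \\ 1&3 \end{matrix} \qquad\qquad
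\begin{matrix} 1&2&3&4 \\ 1&2 \end{matrix}
\]
with signs $+1$, $-1$ and $+1$. Hence $\Defres_{S_3}\chi^{(4,2)}$ takes the
value $1$ on a transposition.
\end{example}

As explained in \cite[\S 7]{EPW}, the case of an $n$-cycle is equivalent to an
identity of D\'esarm\'enien, Leclerc and Thibon \cite{DLT}, now called the
plethystic Murnaghan--Nakayama rule. Further proofs of this identity appear in
\cite{CJL,Turek,Wildon,WEKS}. The simplest that we know of, and the closest to
ours, is due to Turek \cite{Turek}. We compare the arguments in
\S\ref{sec:sym}.

Our proof rests on one observation. The classical calculation that removes a
border strip with row number $i$ needs antisymmetry only in the variables
$x_i, x_{i+1}, \ldots$. On the other hand, the monomials of a complete
symmetric polynomial whose first variable is $x_i$ sum to $x_i$ times a
symmetric polynomial in precisely these variables. So the calculation can be
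repeated, and the range of variables still in use enforces the inequalities in
Definition~\ref{def:a}.

\subsection{Two special cases}
For $m=1$, Theorem~\ref{thm:main} is the Murnaghan--Nakayama rule. For $n=1$ it
says that the trivial character occurs in $\chi^{\lambda/\mu}$ once if
$\lambda/\mu$ has at most one box in each column, and not at all otherwise;
this is a form of Young's rule. The proof in \cite{EPW} takes both cases as
known. Here they are proved along with the general case.

\subsection{Outline of the paper}
In \S\ref{sec:orbits} we express the deflated character value as a coefficient
of a polynomial. In \S\ref{sec:strip} we show how to remove one border strip,
and in \S\ref{sec:proof} we give the induction that completes the proof of
Theorem~\ref{thm:main}.

The last two sections are not needed for this proof. In \S\ref{sec:hook} we
treat hook characters, and in \S\ref{sec:sym} we discuss earlier work in the
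language of symmetric functions.

\section{Deflation by counting orbits}\label{sec:orbits}

Fix $\ell \in \N$ no smaller than the number of parts of $\lambda$. Partitions
with at most $\ell$ parts are regarded as elements of $\Z^\ell$, and all
polynomials lie in $\Z[x_1,\ldots,x_\ell]$. Let $\delta = (\ell-1,\ldots,1,0)$,
and let
\[ c_\lambda(f) = \text{the coefficient of $x^{\lambda+\delta}$ in $f$},
\qquad
A_\mu = \sum_{w \in S_\ell} \sgn(w)\, x^{w(\mu+\delta)}. \]
The polynomial $A_\mu$ is antisymmetric. The complete symmetric polynomial
$h_m$ is the sum of all monomials of degree $m$ in its arguments. We write
$f(x^r)$ for $f(x_1^r,\ldots,x_\ell^r)$.

Suppose that $\alpha \in \Z^\ell$ has sum $mn$. Let $\pi^\alpha$ be the
character of $S_{mn}$ acting by place permutation on the words of
\emph{content} $\alpha$, that is, those with $\alpha_i$ letters equal to $i$
for each $i$. Thus $\pi^\alpha = 0$ if some $\alpha_i$ is negative. The one fact
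about skew characters that we use is the determinantal formula
\begin{equation}\label{eq:det}
\chi^{\lambda/\mu} = \sum_{w \in S_\ell} \sgn(w)\,
\pi^{\lambda+\delta-w(\mu+\delta)},
\end{equation}
which may be taken as their definition. (See \cite[\S 2.3]{JK}; it is the
character form of the Jacobi--Trudi identity \cite[Theorem 7.16.1]{Stanley}.)

\begin{proposition}\label{prop:coeff}
If $\lambda/\mu$ is a skew-partition of $mn$ and $g \in S_n$ has cycle type
$(\gamma_1,\ldots,\gamma_d)$, then
\[ (\Defres_{S_n}\chi^{\lambda/\mu})(g) =
c_\lambda\bigl( A_\mu\, h_m(x^{\gamma_1}) \cdots h_m(x^{\gamma_d}) \bigr). \]
\end{proposition}

\begin{proof}
Cut a word of length $mn$ into $n$ blocks of length $m$. Its $B$-orbit is
specified by the list of the $n$ multisets of letters in these blocks. The
orbit sums form a basis of the $B$-fixed vectors in the permutation module, and
$g$ permutes this basis by permuting the places in the lists. A list is fixed
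by $g$ if and only if it is constant on each cycle of $g$. Choosing one multiset
of size $m$ for each cycle, we see that $(\Defres_{S_n}\pi^\alpha)(g)$ is the
coefficient of $x^\alpha$ in $h_m(x^{\gamma_1}) \cdots h_m(x^{\gamma_d})$. Now
apply~\eqref{eq:det}.
\end{proof}

\section{Removing a border strip}\label{sec:strip}

The next lemma is the usual step in the proof of the Murnaghan--Nakayama rule
(compare \cite[\S I.3, Example 11]{Macdonald} or
\cite[Theorem 7.17.1]{Stanley}). We give the proof because we need to know
which variables it permutes.

\begin{lemma}\label{lemma:strip}
Let $\lambda$ be a partition with at most $\ell$ parts, let $r \in \N$ and let
$1 \le i \le \ell$. If $f$ is antisymmetric in $x_i,\ldots,x_\ell$, then
\[ c_\lambda(x_i^r f) = \sum_\tau \sgn(\lambda/\tau)\, c_\tau(f), \]
where the sum, which has at most one term, is over the border strips
$\lambda/\tau$ of length $r$ and row number $i$.
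\end{lemma}

\begin{proof}
Put $\beta = \lambda + \delta$. The left-hand side is the coefficient in $f$ of
the monomial with exponents
\begin{equation}\label{eq:before}
(\beta_1,\ldots,\beta_{i-1},\ \beta_i - r,\ \beta_{i+1},\ldots,\beta_\ell).
\end{equation}
A skew-partition $\lambda/\tau$ occupying rows $i,\ldots,j$ is a border strip
if and only if consecutive rows share exactly one column, that is,
$\tau_t = \lambda_{t+1}-1$ for $i \le t < j$. So the strips in the sum
correspond to those $j \ge i$ for which
\begin{equation}\label{eq:after}
(\beta_1,\ldots,\beta_{i-1},\ \beta_{i+1},\ldots,\beta_j,\ \beta_i - r,\
\beta_{j+1},\ldots,\beta_\ell)
\end{equation}
is strictly decreasing and non-negative, this sequence then being
$\tau+\delta$.

If $\beta_i - r$ is negative, or is one of $\beta_{i+1},\ldots,\beta_\ell$, then
there is no such $j$. The coefficient is also zero, in the second case by
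antisymmetry. Otherwise there is exactly one such $j$. We pass
from~\eqref{eq:before} to~\eqref{eq:after} by $j-i$ transpositions among the
places $i,\ldots,\ell$, so the coefficient is $(-1)^{j-i}c_\tau(f)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first remove a single run of strips. The parameter $k$ below is there to
carry the induction.

\begin{proposition}\label{prop:run}
Let $\lambda$ be a partition with at most $\ell$ parts, let $r \in \N$, let
$m \ge 0$ and let $1 \le k \le \ell$. If $f$ is antisymmetric in
$x_1,\ldots,x_\ell$, then
\[ c_\lambda\bigl( h_m(x_k^r,\ldots,x_\ell^r)\, f \bigr)
= \sum_\nu \sum_T \sgn(T)\, c_\nu(f), \]
where $\nu$ runs over the subpartitions of $\lambda$, and $T$ over the
border-strip tableaux of shape $\lambda/\nu$ and type $(r^m)$ with
$N_1 \ge \cdots \ge N_m \ge k$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=0$ then both sides are $c_\lambda(f)$. If
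$m \ge 1$ then, grouping monomials by their first variable, we have
\begin{equation}\label{eq:group}
h_m(x_k^r,\ldots,x_\ell^r) =
\sum_{i=k}^{\ell} x_i^r\, h_{m-1}(x_i^r,\ldots,x_\ell^r).
\end{equation}
The polynomial $h_{m-1}(x_i^r,\ldots,x_\ell^r) f$ is antisymmetric in
$x_i,\ldots,x_\ell$. By Lemma~\ref{lemma:strip}, the left-hand side in the
proposition is therefore
\[ \sum_{i=k}^{\ell} \sum_\tau \sgn(\lambda/\tau)\,
c_\tau\bigl( h_{m-1}(x_i^r,\ldots,x_\ell^r)\, f \bigr), \]
where $\lambda/\tau$ is a border strip of length $r$ and row number $i$. By
induction, the last factor is a sum over the tableaux of shape $\tau/\nu$ and
type $(r^{m-1})$ with $N_1 \ge \cdots \ge N_{m-1} \ge i$. Adjoining
$\lambda/\tau$ as strip $m$, so that $N_m = i$, gives each tableau $T$ in the
statement exactly once, with its sign.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Start with the coefficient in
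Proposition~\ref{prop:coeff}, and remove the factors
$h_m(x^{\gamma_d}), \ldots, h_m(x^{\gamma_1})$ in turn by
Proposition~\ref{prop:run} with $k=1$. This is allowed because what remains at
each step is $A_\mu$ times a symmetric polynomial. Each step supplies one of
the runs in Definition~\ref{def:a}, and so
\[ (\Defres_{S_n}\chi^{\lambda/\mu})(g) =
\sum_\nu a_{\lambda/\nu,\gamma}\, c_\nu(A_\mu), \]
where the sum is over the $\nu \subseteq \lambda$ with $|\lambda/\nu| = mn$.
Since $\nu+\delta$ and $\mu+\delta$ are both strictly decreasing,
$c_\nu(A_\mu)$ is $1$ if $\nu = \mu$ and $0$ otherwise. The theorem
follows.\hfill$\qed$

\begin{example}\label{ex:group}
To see the effect of the grouping in~\eqref{eq:group}, take $\ell=m=r=2$ and
$\lambda = (5,4)$, and let $f$ be antisymmetric. The three monomials in
$h_2(x^2) = x_1^4 + x_1^2x_2^2 + x_2^4$ contribute
\[ -c_{(3,2)}(f), \qquad c_{(3,2)}(f), \qquad c_{(5)}(f) \]
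to $c_\lambda(h_2(x^2)f)$. A proof that treats monomials separately has to find
and cancel the first two terms. In our proof they are never separated. Their
sum is the coefficient of $x_1^4x_2^4$ in the antisymmetric polynomial
$(x_1^2+x_2^2)f$, and its vanishing records that $(5,4)$ has no border strip of
length $2$ and row number~$1$.
\end{example}

\section{Deflation with respect to hook characters}\label{sec:hook}

Let $V$ be an irreducible representation of $S_m$ with character $\theta$. The
group $S_m \wr S_n$ acts on $V^{\otimes n}$, with $S_n$ permuting the factors.
If $M$ is a representation of $S_{mn}$ with character $\chi$, let
$\Defres^\theta_{S_n}\chi$ be the character of $S_n$ on
$\Hom_B(V^{\otimes n},M)$. This agrees with \cite[Definition 1.1]{EPW}. Indeed,
the irreducible representations of $S_m \wr S_n$ whose restriction to $B$
contains $V^{\otimes n}$ are the $V^{\otimes n} \otimes U$, with $U$ an
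irreducible representation of $S_n$ (see \cite[\S 4.3]{JK}), and
$\Hom_B(V^{\otimes n}, V^{\otimes n} \otimes U) \cong U$.

Throughout this section $\theta = \chi^{(a,1^b)}$, where $a \ge 1$, $b \ge 0$
and $a+b=m$. We first give a rule in terms of row numbers, valid for all cycle
types. We then match it with the geometric rule for an $n$-cycle in
\cite[Theorem 6.3]{EPW}.

\begin{theorem}\label{thm:hook}
Suppose that $\lambda/\mu$ is a skew-partition of $mn$ and that $g \in S_n$ has
cycle type $\gamma$. Then $(\Defres^\theta_{S_n}\chi^{\lambda/\mu})(g)$ is the
sum of the signs of the border-strip tableaux of shape $\lambda/\mu$ and type
$\gamma^{\star m}$ in which the row numbers $i_1,\ldots,i_m$ of each run satisfy
\begin{equation}\label{eq:hook}
i_1 \ge \cdots \ge i_a < i_{a+1} < \cdots < i_m.
\end{equation}
\end{theorem}

\begin{proof}
The \emph{ascent set} of a sequence $(i_1,\ldots,i_m)$ is
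$\{t : i_t < i_{t+1}\}$. For $S \subseteq \{1,\ldots,m-1\}$, let $R_S$ be the sum
of $x_{i_1}\cdots x_{i_m}$ over the sequences in $\{1,\ldots,\ell\}^m$ with
ascent set $S$. We claim that if $f$ is antisymmetric, then
\begin{equation}\label{eq:ascent}
c_\lambda\bigl(R_S(x^r) f\bigr) = \sum_\nu \sum_T \sgn(T)\, c_\nu(f),
\end{equation}
where $T$ runs over the border-strip tableaux of shape $\lambda/\nu$ and type
$(r^m)$ whose row numbers have ascent set $S$. Suppose that cutting
$1,\ldots,m$ after each element of a set $S'$ gives intervals of lengths
$m_1,\ldots,m_q$. Then $\sum_{S \subseteq S'} R_S = h_{m_1}\cdots h_{m_q}$. So
the sum of the identities~\eqref{eq:ascent} over all $S \subseteq S'$ holds, by
$q$ applications of Proposition~\ref{prop:run}. The claim follows by inclusion
and exclusion.

Now take $S = \{a,\ldots,m-1\}$. The sequences with this ascent set are those
satisfying~\eqref{eq:hook}. They are the semistandard tableaux of shape
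$(a,1^b)$, read leftwards along the first row and then down the first column.
Thus $R_S$ is the Schur polynomial $s_{(a,1^b)}$, and in particular is
symmetric.

Let $W$ be the permutation module of $S_m$ on $\{1,\ldots,\ell\}^m$, graded by
content. By Young's rule \cite[Proposition 7.18.7]{Stanley}, the dimension of
the part of $\Hom_{S_m}(V,W)$ of content $\alpha$ is the number of semistandard
tableaux of shape $(a,1^b)$ and content $\alpha$. So these tableaux index a
homogeneous basis. The words of length $mn$ span $W^{\otimes n}$, and
\[ \Hom_B(V^{\otimes n}, W^{\otimes n}) \cong \Hom_{S_m}(V,W)^{\otimes n}, \]
with $S_n$ permuting the factors. The proof of Proposition~\ref{prop:coeff},
with semistandard tableaux in place of multisets, now gives
\[ (\Defres^\theta_{S_n}\chi^{\lambda/\mu})(g) =
c_\lambda\bigl( A_\mu\, R_S(x^{\gamma_1}) \cdots R_S(x^{\gamma_d}) \bigr). \]
We remove the factors in turn by~\eqref{eq:ascent}, as in \S\ref{sec:proof}.
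\end{proof}

To state the geometric rule, give $\N \times \N$ the product order, and call a
finite convex subset a \emph{skew shape}. These subsets are the diagrams of
skew-partitions. The \emph{initial box} of a skew shape is the rightmost box of
its top row, and the \emph{terminal box} is the lowest box of its leftmost
column. An \emph{$n$-diagram} is a set of disjoint border strips of length $n$
whose union is a skew shape. It is \emph{horizontal} if the initial box of each
strip is the top box of its column in the union, and \emph{vertical} if the
terminal box of each strip is the leftmost box of its row in the union. For
disjoint strips, write $\rho \to \rho'$ if some box of $\rho$ is less than some
box of $\rho'$.

\begin{definition}[{\cite[Definition 6.2]{EPW}}]\label{def:B}
For a skew shape $\kappa$ of size $mn$, let $\mathcal{B}^\kappa_{a,b}$ be the set
of pairs $(D,E)$ of $n$-diagrams with $\bigcup (D \cup E) = \kappa$ such that
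\begin{enumerate}
\item $D$ has $a$ strips and $E$ has $b+1$ strips;
\item $D$ and $E$ share exactly one strip, and it contains the initial box
of~$\kappa$;
\item $D$ is horizontal and $E$ is vertical;
\item $\rho \to \rho'$ never holds with $\rho \in E$ and $\rho' \in D$.
\end{enumerate}
\end{definition}

All border-strip tableaux of shape $\kappa$ and type $(n^m)$ have the same sign
(see \cite[2.7.26]{JK} or \cite[\S 2]{Wildon}). This sign is denoted by
$\epsilon_n(\kappa)$; if there is no such tableau we put
$\epsilon_n(\kappa)=0$.

\begin{corollary}[{\cite[Theorem 6.3]{EPW}}]\label{cor:hook}
If $\kappa$ is a skew shape of size $mn$ and $g \in S_n$ is an $n$-cycle, then
$(\Defres^\theta_{S_n}\chi^\kappa)(g) =
\epsilon_n(\kappa)\,|\mathcal{B}^\kappa_{a,b}|$.
\end{corollary}

For the proof, note that a list $\rho_1,\ldots,\rho_q$ of the strips of an
$n$-diagram is a border-strip tableau if and only if $\rho_s \to \rho_t$ implies
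$s<t$. We call such a list an \emph{ordering} of the diagram.

\begin{lemma}\label{lemma:order}
Let $D$ be a non-empty $n$-diagram.
\begin{enumerate}
\item[(i)] $D$ is horizontal if and only if it has an ordering with weakly
decreasing row numbers. This ordering is unique, and its last strip contains
the initial box of $\bigcup D$.
\item[(ii)] $D$ is vertical if and only if it has an ordering with strictly
increasing row numbers. This ordering is unique, and its first strip contains
the initial box of $\bigcup D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that such an ordering is given. A box above the initial box of a
strip would belong to an earlier strip with a smaller row number, so $D$ is
horizontal. The last strip meets the top row, and so contains the rightmost box
of that row. This determines the last strip, and uniqueness follows by
induction.

Conversely, let $D$ be horizontal. The initial boxes of its strips are the top
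boxes of distinct columns. List the strips so that these columns go from left
to right; by convexity the row numbers weakly decrease. Suppose that
$z \in \rho_s$ is less than $w \in \rho_t$, where $s>t$. The strip $\rho_s$ runs
upwards and rightwards from $z$ to a column beyond the last column of $\rho_t$,
so it has a box above $w$ in the same column. As we follow $\rho_t$ from $w$ to
its initial box, there is always a box of $\rho_s$ above us, because the strips
are disjoint. This contradicts horizontality. Hence the list is an ordering.

(ii) Call the leftmost column met by a strip its \emph{column number}. By the
transpose of (i), $D$ is vertical if and only if it has an ordering with weakly
decreasing column numbers, and this ordering is unique. Consider consecutive
strips $\tau/\nu$ and $\tau'/\tau$ in any ordering, with row numbers $i$ and
$i'$. Number diagonals by column minus row, so that the initial boxes lie on the
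diagonals $u = \tau_i - i$ and $u' = \tau'_{i'} - i'$. If $i \ge i'$ then
$u \le \tau_{i'} - i' < u'$, and if $i<i'$ then $u = \tau'_i - i > u'$. The
terminal boxes lie on the diagonals $u-n+1$ and $u'-n+1$. So, by transposition,
the column number weakly decreases if and only if $u>u'$, that is, if and only
if $i<i'$. Finally, when the row numbers strictly increase, only the first strip
meets the top row.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hook}]
Let $\rho_1,\ldots,\rho_m$ be a border-strip tableau of shape $\kappa$ and type
$(n^m)$ whose row numbers satisfy~\eqref{eq:hook}. Put
$D = \{\rho_1,\ldots,\rho_a\}$ and $E = \{\rho_a,\ldots,\rho_m\}$. Conditions
(1) and (4) of Definition~\ref{def:B} are immediate, and (2) and (3) follow from
Lemma~\ref{lemma:order}.

Conversely, given $(D,E) \in \mathcal{B}^\kappa_{a,b}$, order $D$ and $E$ as in
Lemma~\ref{lemma:order}. By~(2), their common strip ends the first list and
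begins the second. Joining the lists there gives $m$ strips, which are disjoint
because they cover $mn$ boxes. By~(4) they form a tableau, and its row numbers
satisfy~\eqref{eq:hook}. The uniqueness in Lemma~\ref{lemma:order} shows that
the two constructions are inverse. Now apply Theorem~\ref{thm:hook} with
$\gamma=(n)$.
\end{proof}

\section{Symmetric functions and earlier proofs}\label{sec:sym}

An antisymmetric polynomial $f$ equals $\sum_\lambda c_\lambda(f)A_\lambda$, and
the Schur polynomial $s_\lambda$ is $A_\lambda/A_\emptyset$. Moreover $h_m(x^r)$
is the plethysm $p_r \circ h_m$ (see \cite[\S\S I.3, I.8]{Macdonald}). So
Proposition~\ref{prop:run}, with $k=1$, $f=A_\mu$ and $\ell$ large, gives the
plethystic Murnaghan--Nakayama rule
\begin{equation}\label{eq:pleth}
s_\mu\,(p_r \circ h_m) = \sum_\lambda a_{\lambda/\mu,(r)}\, s_\lambda,
\end{equation}
where the sum is over the $\lambda \supseteq \mu$ with $|\lambda/\mu|=mr$. In
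this language Proposition~\ref{prop:coeff} says that the deflated value is
$\langle s_{\lambda/\mu}, p_\gamma \circ h_m \rangle$. That formula is obtained
in \cite[\S 7]{EPW} from the correspondence between plethysm and wreath
products; for $m=1$ and $\mu=\emptyset$ it is Frobenius' character formula.

D\'esarm\'enien, Leclerc and Thibon \cite[\S 9]{DLT} obtain~\eqref{eq:pleth}
from Muir's rule. The proof in \cite{EPW} goes through quotients of
skew-partitions and a theorem of Farahat, and uses the rules of
Murnaghan--Nakayama and Young. Wildon \cite{Wildon} argues, as we do, by
induction on $m$. He starts from Newton's identity
$mh_m = \sum_j p_jh_{m-j}$ and the Murnaghan--Nakayama rule, and then needs a
classification of abacus runners and a sign-reversing pairing. Cao, Jing and
Liu \cite{CJL} use vertex operators to write the coefficients as determinants,
which they then evaluate. Wu, Eu, Ku and Shih \cite{WEKS} deduce the identity
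from a Pieri rule for Petrie symmetric functions.

Turek \cite{Turek} starts from the same product $A_\mu h_m(x^r)$ as we do, and
likewise does not assume the classical rules. He expands both factors into
monomials and runs a process on Loehr's labelled abacus \cite{Loehr} for each
pair of terms. The pairs for which beads collide must then be cancelled, and
the others matched with tableaux. Some cancellation is needed after such an
expansion even when $r=1$; see \cite[Proposition 2.5]{vL}. Our proof shares with
his the standard description of a single border strip. The process, the
cancellation and the matching are all replaced by~\eqref{eq:group}, as
Example~\ref{ex:group} illustrates.

The identity~\eqref{eq:group} is well known, and related splittings of $h_m$
have been used in inductive proofs of Pieri rules, for example in the appendix
of~\cite{JL}. Our contribution is to combine it with the partial antisymmetry in
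Lemma~\ref{lemma:strip}, so that it becomes the defining recursion for
$m$-border-strip tableaux; we know of no earlier proof that does so. The
inclusion and exclusion in \S\ref{sec:hook} is the classical one for ribbon
Schur functions, going back to MacMahon (see also \cite{Gessel}). A rule for
hooks close to Theorem~\ref{thm:hook}, phrased in terms of operators that add
border strips, was given by Lam \cite[\S 7]{Lam}.

\end{document}
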